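\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,booktabs}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\newcommand{\uh}[1]{h^{\mathrm U}_{#1}}
\newcommand{\lh}[1]{h^{\mathrm L}_{#1}}
\newcommand{\UH}[1]{H^{\mathrm U}_{#1}}
\newcommand{\LH}[1]{H^{\mathrm L}_{#1}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\bmu}{\bar{\mu}}

\title[Rectangular unions by deletion]
{A short proof of the Strong Stanley conjecture for rectangular unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alexandersson and Mickler, which writes
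the Jack structure coefficient
$\langle J_\mu J_{\bsigma},J_{\mu\cup m^n}\rangle$ as an explicit product of
upper and lower hooks. Here $\bsigma$ is the complement of $\mu\cap m^n$ in the
rectangle $m^n$. We dismantle the three diagrams one row or column at a time.
Each deleted box contributes its own hook, and no factor has to be cancelled or
exchanged afterwards. Besides the normalization of the Jack functions, the proof
uses only their duality and the effect of multiplying by $x_1\dotsm x_N$.
In particular, it does not use the Pieri rule. It applies without change to
Macdonald functions.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Young diagrams and hooks}

We identify a partition $\lambda$ with its Young diagram in French notation, so
that the \emph{first row} is the lowest one and the \emph{first column} is the
leftmost one. The number of rows is $\ell(\lambda)$, and the conjugate partition
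is $\lambda'$. Unions and intersections of partitions are those of their
diagrams.

The rectangle with $n$ rows of length $m$ is written $m^n$. The
\emph{complement} of a partition $\mu\subseteq m^n$ is
\[
 \bmu\coloneqq(m-\mu_n,\dotsc,m-\mu_1).
\]
Its diagram is the set $m^n\setminus\mu$, turned through $180^\circ$.

If a box $b\in\lambda$ has $\arm(b)$ boxes to its right and $\leg(b)$ boxes
above it, then its \emph{upper} and \emph{lower hooks} are
\[
 \uh{\lambda}(b)\coloneqq\alpha(\arm(b)+1)+\leg(b),\qquad
 \lh{\lambda}(b)\coloneqq\alpha\arm(b)+\leg(b)+1,
\]
where $\alpha$ is an indeterminate. Their products over all $b\in\lambda$ are
denoted $\UH{\lambda}$ and $\LH{\lambda}$.

Deleting the first row or the first column of a diagram leaves a translate of a
smaller diagram, and we identify the surviving boxes with the boxes of the
latter. Arms point right and legs point up, so \emph{such a deletion does not
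change the hooks of any surviving box}.

Finally, for a set $S$ of boxes of $\lambda$, let $S^\uparrow\subseteq\lambda$
be the result of sliding these boxes to the tops of their columns. That is, if a
column of $\lambda$ contains $k$ boxes of $S$, then $S^\uparrow$ contains
exactly the $k$ highest boxes of that column.

\subsection{Jack functions and their structure constants}

We work with symmetric functions over $\mathbb{Q}(\alpha)$, with the inner
product
$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$
of \cite[VI.10]{Mac95}. The Jack functions $P_\lambda=P_\lambda(\mathbf x;\alpha)$
form the orthogonal basis that is unitriangular in the monomial basis with
respect to dominance order. The dual basis is $Q_\lambda$, and $J_\lambda$ is the
multiple of $P_\lambda$ in which $x_1\dotsm x_{|\lambda|}$ has coefficient
$|\lambda|!$. By triangularity, $P_\lambda(x_1,\dotsc,x_N)$ vanishes when
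$\ell(\lambda)>N$, and those with $\ell(\lambda)\le N$ are linearly independent.

The following three textbook facts are the only results on Jack functions that
our proof quotes. They can also be found in \cite[VI.4, VI.5, VI.10]{Mac95}.

\begin{theorem}[{See \cite[Sections 3 and 5]{Sta89}}]\label{thm:facts}
Let $\lambda$ be a partition.
\begin{enumerate}
\item[(a)] \emph{Normalization.} We have
$J_\lambda=\LH{\lambda}P_\lambda=\UH{\lambda}Q_\lambda$, and so
$\langle J_\lambda,J_\lambda\rangle=\LH{\lambda}\UH{\lambda}$.
\item[(b)] \emph{Adding a column.} If $\ell(\lambda)\le N$, then
\[
 x_1\dotsm x_N\,P_\lambda(x_1,\dotsc,x_N)=P_{\lambda+1^N}(x_1,\dotsc,x_N),
\]
where $\lambda+1^N=(\lambda_1+1,\dotsc,\lambda_N+1)$.
\item[(c)] \emph{Duality.} The algebra automorphism
$p_k\mapsto(-1)^{k-1}\alpha^{-1}p_k$ sends $P_{\lambda'}(\mathbf x;1/\alpha)$ to
$Q_\lambda(\mathbf x;\alpha)$.
\end{enumerate}
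\end{theorem}

Let $f^\lambda_{\mu\nu}(\alpha)$ be the coefficient of $P_\lambda$ in
$P_\mu P_\nu$. By (c), the coefficient of $Q_\lambda$ in $Q_\mu Q_\nu$ is
$f^{\lambda'}_{\mu'\nu'}(1/\alpha)$. Since the two bases are dual, (a) gives
\begin{align}
 \langle J_\mu J_\nu,J_\lambda\rangle
 &=\LH{\mu}\LH{\nu}\UH{\lambda}\cdot f^\lambda_{\mu\nu}(\alpha),
 \label{eq:P}\\
 \langle J_\mu J_\nu,J_\lambda\rangle
 &=\UH{\mu}\UH{\nu}\LH{\lambda}\cdot f^{\lambda'}_{\mu'\nu'}(1/\alpha).
 \label{eq:Q}
\end{align}
The classical Littlewood--Richardson coefficient is
$c^\lambda_{\mu\nu}=f^\lambda_{\mu\nu}(1)$.

\subsection{The Strong Stanley Conjecture}\label{sect:stanley}

Stanley predicted that these inner products factor completely in the case of
multiplicity one.

\begin{conjecture}[{Strong Stanley conjecture, see \cite[8.5]{Sta89}}]
\label{conj:strong}
Suppose that $c^\lambda_{\mu\nu}=1$. Then one can select one of the two hooks of
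every box of $\mu$, of $\nu$ and of $\lambda$, with $|\lambda|$ upper and
$|\lambda|$ lower hooks in total, so that the product of the selected hooks is
$\langle J_\mu J_\nu,J_\lambda\rangle$.
\end{conjecture}

Cai and Jing \cite[4.7]{CJ14} settled the case where $\lambda$ is a rectangle.
Alexandersson and Mickler extended this to the union of a rectangle with an
arbitrary partition. Our aim is to reprove their theorem, including its choice
of hooks, which they present as a figure and which we put into a formula.

\begin{theorem}[{Rectangular union case, see \cite[1.7, 3.3]{AM23}}]
\label{thm:main}
Let $\mu$ be any partition and $m^n$ any rectangle. Put $\lambda=\mu\cup m^n$
and $\sigma=\mu\cap m^n$, and let $\bsigma$ be the complement of $\sigma$ in
$m^n$. Let $S$ be the union of the rows of $\mu$ of length at most $m$, and form
$S^\uparrow$ inside $\lambda$. Then
\begin{equation}\label{eq:main}
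\begin{split}
 \langle J_\mu J_{\bsigma},J_\lambda\rangle
 ={}&\prod_{b\in S}\lh{\mu}(b)\prod_{b\in\mu\setminus S}\uh{\mu}(b)
 \;\cdot\;\prod_{b\in\bsigma}\uh{\bsigma}(b)\\
 &\times\prod_{b\in S^\uparrow}\uh{\lambda}(b)
 \prod_{b\in\lambda\setminus S^\uparrow}\lh{\lambda}(b).
\end{split}
\end{equation}
In particular, $c^\lambda_{\mu\bsigma}=1$ and Conjecture~\ref{conj:strong} holds
for this triple.
\end{theorem}

For the running example of \cite{AM23}, where $\mu=42211$, $m^n=3^4$,
$\bsigma=211$ and $\lambda=43331$, the selected hooks are
\begin{equation}\label{eq:example}
\ytableausetup{boxsize=1.1em}
\begin{ytableau}
L\\ L\\ L&L\\ L&L\\ U&U&U&U
\end{ytableau}\qquad
\begin{ytableau}
U\\ U\\ U&U
\end{ytableau}\qquad
\begin{ytableau}
U\\ U&U&L\\ U&U&L\\ U&L&L\\ L&L&L&L
\end{ytableau}\;.
\end{equation}

The proof in \cite{AM23} starts from a sum-product identity of Mickler, which
gives the coefficient as the residue of a rational function. That function is
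factored by an induction based on expansion and flip lemmas, and the hooks are
then rearranged as the boxes outside the rectangle are added.

The coefficient can also be reached from three earlier results.
Stanley \cite[8.6]{Sta89} proved his conjecture, with explicit hooks, when the
column lengths of $\nu$ are those of $\lambda/\mu$ in sorted order. This
includes the triples of Theorem~\ref{thm:main}, since $\lambda/\mu$ is a rotated
copy of $\bsigma$. That route needs the Pieri rule \cite[6.1]{Sta89}, the tableau
formula obtained by iterating it, and the simplification of the weight of an
extremal tableau, see \cite[Section 2.3]{BG22}. The theorem of Matveev--Wei
\cite{MW23} applies too, if the factors are taken in the order opposite to the
one examined in \cite{AM23}: the Kostka number $K_{\bsigma,\lambda-\mu}$ is $1$
because $\lambda-\mu$ is a rearrangement of $\bsigma$. Its proof again rests on
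the Pieri rule. Lastly, Bravi--Gandini \cite[Sections 2.4, 2.5]{BG22} use the
tableau formula to determine how a skew Jack function changes under translation
of its diagram and, by a longer computation, under rotation. Together, these two
identities yield a product formula for the coefficient. As for the general
conjecture, Safonkin \cite{Saf26} has recently announced a formula that implies
it, and notes that Mickler reports a proof in Lean. We use none of these
results.

The work closest to ours is \cite{BG22}. Our only lemma is equivalent to the
translation identity of that paper, and we claim no novelty for its statement.
For Schur functions it is a classical reduction formula, compare \cite{CM11}.
What we add is that the lemma follows in a few lines from
Theorem~\ref{thm:facts}, with no Pieri rule or tableaux, and that it proves all
of Theorem~\ref{thm:main} once it is applied to \emph{both} factors of the
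product $J_\mu J_{\bsigma}$.

\subsection{A deletion rule for Jack structure constants}

\begin{lemma}[Deletion Lemma]\label{lem:deletion}
Let $\mu$, $\nu$ and $\lambda$ be partitions.
\begin{enumerate}
\item[(C)] If $\mu$ and $\lambda$ have the same first column $C$, and deleting
it leaves $\mu^-$ and $\lambda^-$, then
\[
 \langle J_\mu J_\nu,J_\lambda\rangle
 =\langle J_{\mu^-}J_\nu,J_{\lambda^-}\rangle
 \prod_{b\in C}\lh{\mu}(b)\,\uh{\lambda}(b).
\]
\item[(R)] If $\mu$ and $\lambda$ have the same first row $R$, and deleting it
leaves $\mu^-$ and $\lambda^-$, then
\[
 \langle J_\mu J_\nu,J_\lambda\rangle
 =\langle J_{\mu^-}J_\nu,J_{\lambda^-}\rangle
 \prod_{b\in R}\uh{\mu}(b)\,\lh{\lambda}(b).
\]
\end{enumerate}
As $J_\mu J_\nu=J_\nu J_\mu$, both rules also hold with the roles of $\mu$ and
$\nu$ exchanged.
\end{lemma}

\begin{proof}
For (C), work in $N=|C|$ variables, so that $\mu=\mu^-+1^N$ and
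$\lambda=\lambda^-+1^N$. Multiply the expansion of $P_{\mu^-}P_\nu$ by
$x_1\dotsm x_N$. By Theorem~\ref{thm:facts}(b), the result is
\[
 P_\mu P_\nu=\sum_{\ell(\kappa)\le N}f^\kappa_{\mu^-\nu}\,P_{\kappa+1^N}.
\]
Hence $f^\lambda_{\mu\nu}=f^{\lambda^-}_{\mu^-\nu}$. The surviving boxes keep
their hooks, so the deletion removes from \eqref{eq:P} exactly the factors
$\lh{\mu}(b)\uh{\lambda}(b)$ with $b\in C$.

For (R), the conjugates $\mu'$ and $\lambda'$ have the same first column. By
what we have just shown, the deletion does not change $f^{\lambda'}_{\mu'\nu'}$.
It therefore removes from \eqref{eq:Q} exactly the factors
$\uh{\mu}(b)\lh{\lambda}(b)$ with $b\in R$.
\end{proof}

\section{Rectangular Case}

The top left box of a rectangle lies either in $\mu$ or outside it. In the first
case the rectangle shares its first column with $\mu$, and in the second it
shares its first row with $\bmu$. Thus a deletion is always possible.

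\begin{theorem}[{Rectangular case, see \cite[4.7]{CJ14}}]\label{thm:rect}
Let $\mu\subseteq m^n$, and form $\mu^\uparrow$ inside $m^n$. Then
\begin{equation}\label{eq:rect}
 \langle J_\mu J_{\bmu},J_{m^n}\rangle
 =\LH{\mu}\,\UH{\bmu}
 \prod_{b\in\mu^\uparrow}\uh{m^n}(b)
 \prod_{b\in m^n\setminus\mu^\uparrow}\lh{m^n}(b).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $mn$. If $mn=0$, both sides are $1$. Let $m,n\ge1$.

Suppose that $\mu_n>0$. Then $\mu$ and $m^n$ have the same first column, and
this column is contained in $\mu^\uparrow$. Rule (C) deletes it, and contributes
its lower hooks in $\mu$ and its upper hooks in $m^n$. We are left with a
partition $\mu^-\subseteq(m-1)^n$, whose complement is still $\bmu$.

Suppose that $\mu_n=0$. Then $\bmu_1=m$, so $\bmu$ and $m^n$ have the same first
row. This row of $m^n$ is disjoint from $\mu^\uparrow$, as every column of $\mu$
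has fewer than $n$ boxes. Rule (R) deletes it, and contributes its upper hooks
in $\bmu$ and its lower hooks in $m^n$. We are left with $\mu\subseteq m^{n-1}$
and its complement $(m-\mu_{n-1},\dotsc,m-\mu_1)$.

In both cases the deleted boxes have contributed the hooks that \eqref{eq:rect}
prescribes. The surviving part of $\mu^\uparrow$ is the corresponding set for
the smaller rectangle, so the induction hypothesis supplies the prescribed hooks
of all other boxes.
\end{proof}

\section{Rectangular Union Case}

For a general $\mu$, we first delete the rows and columns that stick out of the
rectangle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m^n\subseteq\mu$, then $\bsigma=\emptyset$, $\lambda=\mu$ and
$S^\uparrow=S$, so \eqref{eq:main} is the norm formula in
Theorem~\ref{thm:facts}(a). Otherwise $\mu$ has $r<n$ rows longer than $m$, and
$c<m$ columns taller than $n$. These are also the first $r$ rows and the first
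$c$ columns of $\lambda$.

Delete the $r$ rows by rule (R). They contribute upper hooks in $\mu$ and lower
hooks in $\lambda$. This agrees with \eqref{eq:main}, because $S$, and hence
$S^\uparrow$, lies above these rows. What remains of $\mu$ is exactly $S$.

Next delete what remains of the $c$ columns by rule (C). These boxes contribute
lower hooks in $\mu$ and upper hooks in $\lambda$. This also agrees with
\eqref{eq:main}: the boxes belong to $S$ and already fill the tops of their
columns in $\lambda$, so they belong to $S^\uparrow$.

Every box of $\lambda$ outside $m^n$ has now been deleted. Thus $\lambda$ has
become a rectangle $K$ of shape $(m-c)^{n-r}$, and $\mu$ has become the
partition $\rho=S\cap K$. Only boxes of $\mu$ were deleted, so
$K\setminus\rho=m^n\setminus\sigma$, and the complement of $\rho$ in $K$ is
$\bsigma$. The columns of $K$ are top segments of columns of $\lambda$, so
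$\rho^\uparrow=S^\uparrow\cap K$. Theorem~\ref{thm:rect}, applied to
$\rho\subseteq K$, now gives the remaining factors of \eqref{eq:main}.

Of the $2|\lambda|$ hooks in \eqref{eq:main}, exactly
$|S|+|\lambda\setminus S^\uparrow|=|\lambda|$ are lower hooks. At $\alpha=1$ the
two hooks of a box coincide, and comparison with \eqref{eq:P} gives
$c^\lambda_{\mu\bsigma}=1$.
\end{proof}

\begin{example}
For the triple in \eqref{eq:example} we have $r=c=1$, and the proof makes six
deletions. The last four come from Theorem~\ref{thm:rect}.
\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
$(\mu,\nu;\lambda)$ & Rule & Hooks in $\mu$ or $\nu$ & Hooks in $\lambda$\\
\midrule
$(42211,211;43331)$ & (R), $\mu$
 & $(4\alpha+4)(3\alpha+2)\cdot2\alpha\cdot\alpha$
 & $(3\alpha+5)(2\alpha+4)(\alpha+4)\cdot1$\\
$(2211,211;3331)$ & (C), $\mu$
 & $(\alpha+4)(\alpha+3)\cdot2\cdot1$
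 & $(3\alpha+3)(3\alpha+2)(3\alpha+1)\cdot\alpha$\\
$(11,211;222)$ & (R), $\nu$ & $(2\alpha+2)\cdot\alpha$ & $(\alpha+3)\cdot3$\\
$(11,11;22)$ & (C), $\mu$ & $2\cdot1$ & $(2\alpha+1)\cdot2\alpha$\\
$(\emptyset,11;11)$ & (R), $\nu$ & $\alpha+1$ & $2$\\
$(\emptyset,1;1)$ & (R), $\nu$ & $\alpha$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The product of all entries is
\[
 2^9 3^2\alpha^6(\alpha+1)^4(\alpha+2)(\alpha+3)^2(\alpha+4)^2
 (2\alpha+1)(3\alpha+1)(3\alpha+2)^2(3\alpha+5),
\]
which is the value found in \cite[3.5]{AM23}.
\end{example}

The proof also explains the factorization that Alexandersson and Mickler deduce
from their theorem. Let
$g^\lambda_{\mu\nu}=\langle J_\mu J_\nu,J_\lambda\rangle/(\LH{\lambda}\UH{\lambda})$
be the coefficient of $J_\lambda$ in $J_\mu J_\nu$.

\begin{corollary}[{See \cite[3.6]{AM23}}]\label{cor:factor}
Suppose that $m^n\not\subseteq\mu$, and let $\lambda$, $K$ and $\rho$ be as
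above. Let $A$ be the set of boxes to the left of $K$ in its rows, and $B$ the
set of boxes below $K$ in its columns. Then
\[
 g^\lambda_{\mu\bsigma}=g^K_{\rho\bar\rho}\,
 \prod_{b\in A}\frac{\lh{\mu}(b)}{\lh{\lambda}(b)}
 \prod_{b\in B}\frac{\uh{\mu}(b)}{\uh{\lambda}(b)}.
\]
\end{corollary}

\begin{proof}
After division by $\LH{\lambda}\UH{\lambda}$, a box deleted by (R) contributes
$\uh{\mu}(b)/\uh{\lambda}(b)$, and a box deleted by (C) contributes
$\lh{\mu}(b)/\lh{\lambda}(b)$. Since $\lambda\setminus\mu\subseteq K$, these
ratios are $1$ unless the row or the column of $b$ meets $K$.
\end{proof}

Theorem~\ref{thm:rect} can be applied to $\bar\rho\subseteq K$ in place of
$\rho\subseteq K$. This gives the second selection of hooks described in
\cite{AM23}.

\section{An extension to Macdonald functions}

The proofs above use the hooks only through Theorem~\ref{thm:facts} and through
the fact that a hook is determined by its arm and leg. For the Macdonald
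functions, put
\[
 \uh{\lambda}(b)=1-q^{\arm(b)+1}t^{\leg(b)},\qquad
 \lh{\lambda}(b)=1-q^{\arm(b)}t^{\leg(b)+1}.
\]

\begin{corollary}
With these hooks, formula \eqref{eq:main} and Corollary~\ref{cor:factor} hold
for the integral form Macdonald functions $J_\lambda(\mathbf x;q,t)$ and the
$(q,t)$ inner product.
\end{corollary}

\begin{proof}
Parts (a) and (b) of Theorem~\ref{thm:facts} hold as written, by
\cite[VI, (8.3) and (4.17)]{Mac95}. In place of (c), there is an algebra
automorphism sending $P_{\lambda'}(\mathbf x;t,q)$ to $Q_\lambda(\mathbf x;q,t)$
for all $\lambda$, by \cite[VI, (5.1)]{Mac95}. Hence \eqref{eq:P} and
\eqref{eq:Q} hold with $f^\lambda_{\mu\nu}(q,t)$ and
$f^{\lambda'}_{\mu'\nu'}(t,q)$, and the rest of the argument is unchanged.
\end{proof}

\end{document}
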